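\documentclass[a4paper,USenglish]{lipics-v2021}
\usepackage{mathtools}
\newtheorem{problem}[theorem]{Problem}

\title{Nonnegativity Problems for Matrix Semigroups beyond Commutativity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Nonnegativity Problems beyond Commutativity}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{Decidability, Matrix Semigroups, Semigroup Identities, Logarithms of Algebraic Numbers}
\nolinenumbers
\hideLIPIcs

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\LZ}{\textup{\textsc{LogZero}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
The Non-negative Membership Problem asks whether the semigroup generated by finitely many rational matrices contains a matrix without negative entries. D'Costa, Ouaknine and Worrell showed that, under Schanuel's Conjecture, the problem is decidable for semigroups satisfying $xy=yx$. We determine how far both assumptions can be weakened. Schanuel's Conjecture can be replaced by a zero test for homogeneous polynomials in real logarithms of algebraic numbers, and such a test is also necessary. Given the test, the problem is decidable for a large class of non-commutative semigroups, which includes those contained in virtually $2$-step nilpotent groups. On the other hand, it is undecidable in a fixed $3$-step nilpotent group, and for commuting matrices together with one idempotent of rank one. These results yield a trichotomy for arbitrary sets of semigroup identities: according to an explicit combinatorial criterion, the problem for the semigroups satisfying the identities is decidable because they are all finite, or equivalent to the zero test, or undecidable. We obtain the corresponding trichotomy for positive matrices as well.
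\end{abstract}

\section{Introduction}
The \emph{Non-negative Membership Problem} takes as input matrices $A_1,\ldots,A_k\in\Q^{d\times d}$ and asks whether some non-empty product of them has only non-negative entries. It was introduced by D'Costa, Ouaknine and Worrell~\cite{DOW}, who proved it undecidable in general. Their main theorem is that the problem is decidable for commuting matrices, provided that Schanuel's Conjecture holds. For one generator, D'Costa~\cite{DC26} has recently given an unconditional polynomial-time algorithm.

Other problems about matrix semigroups react in different ways to a little non-commutativity. Membership of a given matrix is decidable for commuting generators~\cite{Babai} and undecidable in a $2$-step nilpotent group~\cite{Romankov}. Whether two finitely generated subsemigroups intersect is decidable in all finitely generated $2$-step nilpotent groups~\cite{Dong}.

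In this paper we weaken both hypotheses of the theorem of~\cite{DOW}. In place of commutativity we assume that the semigroup is \emph{$2$-tame}: its Zariski closure has finitely many idempotents, and the subgroups of this closure are virtually $2$-step nilpotent. The generators may be singular. In place of Schanuel's Conjecture we assume an algorithm for the problem \LZ{} of deciding whether a homogeneous polynomial vanishes at given real logarithms of algebraic numbers. We prove that Non-negative Membership for $2$-tame semigroups is Turing equivalent to \LZ, and that the same is true already for commuting matrices (Theorem~\ref{thm:main}). We do not prove that \LZ{} is decidable. The equivalence shows that this is exactly what an unconditional form of the theorem of~\cite{DOW} requires. We do obtain unconditional decidability inside every fixed $2$-tame semigroup, and for $2$-tame semigroups of unipotent matrices (Corollary~\ref{cor:uncond}).

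We then determine which sets of identities can take the place of $xy=yx$ (Theorem~\ref{thm:class}). For instance, the problem is equivalent to \LZ{} for semigroups satisfying $xyyx=yxxy$. It is undecidable for those satisfying $xyxy=xyyx$, and for those satisfying $xyyxyxxy=yxxyxyyx$. Up to transposition, two constructions account for all the undecidable cases.

The key lemma describes the matrices that have a non-negative power. The criterion of~\cite{DOW} inspects the leading term of each entry of $M^n$. When $M$ ranges over a semigroup, the leading term changes wherever certain polynomials in the exponents vanish, and so one appears to face arbitrary Diophantine equations. We show that only linear equations are needed. The reason is that the growth of the entries of a non-negative matrix is governed by its zero pattern and the spectra of its diagonal blocks.

The same method handles the \emph{Positive Membership Problem}, in which all entries must be strictly positive. It too was solved in~\cite{DOW} for commuting matrices under Schanuel's Conjecture. For this problem no bound on the nilpotency class is needed, and we treat it first.

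To our knowledge the theorem of~\cite{DOW} has not previously been extended in either direction. We take from that paper the idea of searching for a matrix with a non-negative power, and the use of Masser's theorem and of open cones. Our count of chains in Section~\ref{sec:power} comes from combinatorial Perron--Frobenius theory~\cite{Rothblum,FS}. The rearrangement of words in Section~\ref{sec:charts} follows an idea used by Dong~\cite{Dong} in $2$-step nilpotent groups. Further sources are given where they are used.

\section{Mathematical Background}
Throughout, $S$ is the semigroup generated by $A_1,\ldots,A_k\in\Q^{d\times d}$. For a word $w=a_1\cdots a_n$ we put $M_w=A_{a_1}\cdots A_{a_n}$. When a problem is restricted to a class of semigroups, an algorithm need only handle inputs from the class, and a reduction to the problem may only query such inputs.

We use Perron's theorem in the following form~\cite[Chap.~8]{Meyer}. A positive matrix $B$ has a simple eigenvalue $\rho>0$ that exceeds all others in modulus. The powers $(B/\rho)^n$ converge to the spectral projector of $\rho$, which is positive. In particular, a positive idempotent has rank one.

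\subsection{Logarithms of algebraic numbers}

\begin{problem}[\LZ]
Given positive real algebraic numbers $\alpha_1,\ldots,\alpha_n$ and a homogeneous $p\in\Z[x_1,\ldots,x_n]$, decide whether $p(\log\alpha_1,\ldots,\log\alpha_n)=0$.
\end{problem}

The next statement is a special case of Schanuel's Conjecture; see~\cite{Wald}.

\begin{conjecture}[Homogeneous independence of real logarithms]\label{conj}
No non-zero homogeneous integer polynomial vanishes at the logarithms of multiplicatively independent positive real algebraic numbers.
\end{conjecture}

\begin{theorem}[Masser~\cite{Masser}]\label{thm:masser}
Given non-zero algebraic numbers $\beta_1,\ldots,\beta_n$, one can compute a basis of the lattice $\{x\in\Z^n:\beta_1^{x_1}\cdots\beta_n^{x_n}=1\}$.
\end{theorem}

By Theorem~\ref{thm:masser}, an instance of \LZ{} can be rewritten so that the $\alpha_i$ are multiplicatively independent. Hence Conjecture~\ref{conj} implies that \LZ{} is decidable.

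\begin{proposition}\label{prop:oracle}
Suppose we are given a subspace $W\subseteq\Q^n$ and finitely many inequalities, each of one of the following forms:
\begin{enumerate}
\item $h(x)>0$, where $h$ is a homogeneous polynomial with real algebraic coefficients;
\item $\sum_jx_j\log\alpha_j>0$, where the $\alpha_j$ are positive real algebraic numbers.
\end{enumerate}
With an oracle for \LZ{} we can decide whether they have an integer solution in $W$. The queries involve only the given numbers $\alpha_j$ and their inverses.
\end{proposition}
\begin{proof}
The real solutions in $W\otimes\R$ form an open subset that is invariant under positive scaling. So there is an integer solution if and only if there is a real one. If some $\alpha_j\neq1$, choose $\beta>1$ among the $\alpha_j^{\pm1}$ and divide all inequalities of the second kind by $\log\beta$. Treat the quotients $\log\alpha_j/\log\beta$ as parameters and eliminate $x$ by Tarski's quantifier elimination. It remains to find the signs of finitely many integer polynomials in these quotients. After multiplication by a power of $\log\beta$, the oracle tells us which of them vanish. The signs of the others are found by numerical approximation.
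\end{proof}

\subsection{Zariski closures}
The Zariski closure $\Sbar$ of $S$ in $\C^{d\times d}$ is a semigroup, and it satisfies every identity that $S$ does.

\begin{theorem}[Hrushovski, Ouaknine, Pouly and Worrell~\cite{HOPW}]\label{thm:hopw}
Polynomials defining $\Sbar$ can be computed from $A_1,\ldots,A_k$.
\end{theorem}

For an idempotent matrix $e$, the matrices $g$ with $g=ege$ and $\rk g=\rk e$ form a copy of $\mathrm{GL}(\im e)$. Let $G_e$ be its intersection with $\Sbar$. A non-empty closed subsemigroup of a general linear group is a subgroup~\cite{DJK}. So if $G_e\neq\emptyset$, then $G_e$ is an algebraic group and $e\in\Sbar$. Its identity component $G_e^\circ$ is a normal subgroup of finite index.

The \emph{Fitting idempotent} $e(M)$ of a matrix $M$ is the projection onto $\im M^d$ along $\ker M^d$. It is a polynomial in $M$, and this polynomial can be chosen to depend only on the characteristic polynomial of $M$. If $M\in\Sbar$ then $M^d\in G_{e(M)}$, and therefore $e(M)\in\Sbar$.

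\begin{definition}[Tame semigroup]
We call $S$ \emph{tame} if $\Sbar$ has finitely many idempotents $e$ and all the groups $G_e^\circ$ are nilpotent. If these groups have class at most $2$, we call $S$ \emph{$2$-tame}.
\end{definition}

Commutative semigroups and subsemigroups of virtually $2$-step nilpotent matrix groups are $2$-tame, as we check in Section~\ref{sec:class}.

A connected nilpotent linear algebraic group is the direct product of a torus and a unipotent group~\cite[\S19.2]{Humphreys}. Suppose that $G_e^\circ$ is nilpotent, and let $P_1,\ldots,P_m$ be the projectors onto the weight spaces of its torus in $\im e$. They are non-zero pairwise orthogonal idempotents with sum $e$. Every $g\in G_e^\circ$ has the form
\begin{equation}\label{eq:form}
g=\sum_{l=1}^m\lambda_lP_l\exp X,\qquad\text{with $\lambda_l\neq0$, $X$ nilpotent, $X=eX$, and $XP_l=P_lX$.}
\end{equation}
The maps $g\mapsto\lambda_l(g)$ and $g\mapsto\exp X(g)$ are homomorphisms. For a subgroup generated by given matrices with algebraic entries, such a form can be computed from their Jordan decompositions. In that case we take for the $P_l$ the projectors onto the joint eigenspaces in $\im e$ of their semisimple parts.

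\section{Matrices with a Non-negative Power}\label{sec:power}
In this section we fix $P_1,\ldots,P_m$ and ask for which $(\lambda,X)$ a real matrix of the form~\eqref{eq:form} has a positive or a non-negative power. By a power we always mean one with exponent at least $1$. The positive case is a form of a known criterion~\cite{Noutsos}.

\begin{proposition}\label{prop:pos}
A real matrix $g$ of the form~\eqref{eq:form} has a positive power if and only if there is an $l$ such that $P_l$ is positive and $|\lambda_l|>|\lambda_{l'}|$ for all $l'\neq l$.
\end{proposition}
\begin{proof}
If $g^n$ is positive, the projector of its dominant eigenvalue is positive and has rank one. It is therefore a single $P_l$, and this $l$ is as required. Conversely, a positive $P_l$ has rank one. Thus $gP_l=\lambda_lP_l$, the number $\lambda_l$ is real, and $(g/\lambda_l)^{2n}\to P_l$.
\end{proof}

For non-negativity, strict inequalities alone cannot suffice. Take $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $A_1=J\oplus J^{-1}$ and $A_2=A_1^{-1}$. Then $(A_1^{x_1}A_2^{x_2})^n$ has the entries $\pm n(x_1-x_2)$. It is non-negative only where these coefficients, which are the leading ones for generic $x$, vanish. We control such vanishing by zero patterns.

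Let $\Pi$ be a transitive relation on $\{1,\ldots,d\}$, not necessarily reflexive. The matrices whose entries vanish outside $\Pi$ form an algebra $\mathcal A_\Pi$, possibly without unit. A \emph{class} is a maximal non-empty set $C$ with $C\times C\subseteq\Pi$. Passing from $B$ to its diagonal block $B[C]$ is a homomorphism on $\mathcal A_\Pi$. A \emph{chain from $i$ to $j$} is a non-empty sequence of distinct classes $C_1,\ldots,C_q$ such that $\Pi$ contains
\[\{i\}\times C_1,\quad C_1\times C_2,\quad\ldots,\quad C_{q-1}\times C_q,\quad C_q\times\{j\}.\]
For $Q\in\mathcal A_\Pi$, let $\kappa_{ij}(Q)$ be the maximum of $\sum_h\rk Q[C_h]$ over these chains, or $0$ if there is no chain.

\begin{proposition}\label{prop:vanish}
Let $Q,X\in\mathcal A_\Pi$ commute, where $Q$ is idempotent and $X$ is nilpotent. Then $(QX^s)_{ij}=0$ for all $s\geq\kappa_{ij}(Q)$.
\end{proposition}
\begin{proof}
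Put $B=Q+QX$. Summing the geometric series gives
\[(I-zB)^{-1}=I-Q+\sum_{s\geq0}\frac{z^s}{(1-z)^{s+1}}\,QX^s.\]
So it suffices to show that the $(i,j)$ entry has a pole of order at most $\kappa_{ij}(Q)$ at $z=1$.

Partition the indices into the classes and the remaining singletons. Then $B$ is block triangular, and the diagonal blocks of the remaining singletons are zero. The entry in question is a sum of entries of products
\[(I-zB[D_1])^{-1}\,zB[D_1,D_2]\,(I-zB[D_2])^{-1}\cdots(I-zB[D_q])^{-1},\]
where the $D_h$ are distinct blocks, $i\in D_1$, $j\in D_q$ and $D_h\times D_{h+1}\subseteq\Pi$. The classes among the $D_h$, if there are any, form a chain from $i$ to $j$. For a class $C$, the eigenvalue $1$ of $B[C]$ has multiplicity $\rk Q[C]$, and this bounds the order of the pole of $(I-zB[C])^{-1}$.
\end{proof}

\begin{definition}[Template]
A \emph{template} consists of:
\begin{itemize}
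\item a partition of $\{1,\ldots,m\}$, for whose parts $T$ we write $Q_T=\sum_{l\in T}P_l$;
\item a transitive relation $\Pi$ such that every $Q_T$ lies in $\mathcal A_\Pi$;
\item for each $(i,j)\in\Pi$, a part $T_{ij}$ such that $\kappa_{ij}:=\kappa_{ij}(Q_{T_{ij}})\geq1$.
\end{itemize}
We say that $(\lambda,X)$ \emph{fits} the template if the following hold, with $(i,j)$ ranging over $\Pi$.
\begin{description}
\item[(T1)] If $l,l'$ lie in the same part, then $\lambda_l/\lambda_{l'}$ is a root of unity. If $l\in T_{ij}$, then $\lambda_l/|\lambda_l|$ is a root of unity.
\item[(T2)] $X\in\mathcal A_\Pi$.
\item[(T3)] $|\lambda_l|>|\lambda_{l'}|$ whenever $l\in T_{ij}$ and $l'$ lies in a part $T\neq T_{ij}$ with $\kappa_{ij}(Q_T)\geq1$.
\item[(T4)] $\Re\,(Q_{T_{ij}}X^{\kappa_{ij}-1})_{ij}>0$.
\end{description}
\end{definition}

There are finitely many templates, and they depend only on the $P_l$. The only equations imposed on $X$ are the linear ones in (T2).

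\begin{theorem}\label{thm:template}
A real matrix $g$ of the form~\eqref{eq:form} has a non-negative power if and only if $(\lambda,X)$ fits some template.
\end{theorem}
\begin{proof}
Assume first that (T1)--(T3) hold. Let $n$ range over the positive common multiples of the orders of the roots of unity in (T1). Choosing one $\lambda_T$ from each part, we have
\[g^n=\sum_T\lambda_T^n\sum_{s\geq0}\frac{n^s}{s!}\,Q_TX^s\in\mathcal A_\Pi.\]
So the entries of $g^n$ outside $\Pi$ are zero. For $(i,j)\in\Pi$, Proposition~\ref{prop:vanish} and (T3) give
\begin{equation}\label{eq:asym}
(g^n)_{ij}=|\lambda_{T_{ij}}|^n\,\frac{n^{\kappa_{ij}-1}}{(\kappa_{ij}-1)!}\Bigl((Q_{T_{ij}}X^{\kappa_{ij}-1})_{ij}+o(1)\Bigr).
\end{equation}
As $g$ is real, (T4) makes these entries positive for large $n$. This proves sufficiency.

Now suppose that $g$ has a non-negative power. Every Boolean matrix has an idempotent power, so there is a non-negative $B=g^N$ all of whose powers have the same support $\Pi$. This relation is transitive. Partition $\{1,\ldots,m\}$ according to the value of $\lambda_l^N$, and write $\mu_T$ for the value on the part $T$. Then $Q_T$ is the spectral projector of $B$ for $\mu_T\neq0$, so it is a polynomial in $B$ without constant term. The same holds for $X$, because
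\[NX=\sum_T\log\bigl(I+Q_T(B/\mu_T-I)\bigr)\]
and each logarithm is a finite series. Hence $Q_T,X\in\mathcal A_\Pi$. Moreover, for each class $C$ the block $B[C]$ is positive, and $Q_T[C]$ is its spectral projector for $\mu_T$ (zero if $\mu_T$ is not an eigenvalue).

Fix $(i,j)\in\Pi$. There are arbitrarily long paths from $i$ to $j$ in $\Pi$, so there is a chain from $i$ to $j$. Let $\rho$ be the largest Perron eigenvalue of a block $B[C]$ with $C$ on such a chain. Let $T_{ij}$ be the part with value $\rho$. This defines a template for which (T1) and (T2) hold. If $\kappa_{ij}(Q_T)\geq1$, then $\mu_T$ is an eigenvalue of one of these blocks. By Perron's theorem, either $\mu_T=\rho$ or $|\mu_T|<\rho$. This is (T3).

Since Perron eigenvalues are simple, there is a chain $C_1,\ldots,C_\kappa$ from $i$ to $j$, with $\kappa=\kappa_{ij}$, in which every block has Perron eigenvalue $\rho$. Pick $c_h\in C_h$. Since $B\geq0$, we have
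\[(B^n)_{ij}\geq\sum_{n_1+\cdots+n_\kappa=n-\kappa-1}B_{ic_1}\,(B[C_1]^{n_1})_{c_1c_1}\,B_{c_1c_2}\cdots(B[C_\kappa]^{n_\kappa})_{c_\kappa c_\kappa}\,B_{c_\kappa j}.\]
Indeed, different summands account for different paths, as $n_h+1$ is the number of inner positions at which the path lies in $C_h$. By Perron's theorem each summand is at least a fixed positive multiple of $\rho^n$. Thus $(B^n)_{ij}\geq c\,n^{\kappa-1}\rho^n$ for some $c>0$ and all large $n$. Comparison with~\eqref{eq:asym} gives (T4).
\end{proof}

\section{The Positive Membership Problem}

\begin{problem}[Positive Membership for Tame Semigroups]
Given rational matrices that generate a tame semigroup $S$, decide whether some element of $S$ has only positive entries.
\end{problem}

\subsection{Describing the semigroup up to powers}\label{sec:charts}
For a free group $\Gamma$ on $c_1,\ldots,c_r$, let $\ab\colon\Gamma\to\Z^r$ be the abelianisation map. Let $\Gamma_1=\Gamma$ and $\Gamma_{i+1}=[\Gamma_i,\Gamma]$, where $[a,b]=a^{-1}b^{-1}ab$.

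\begin{definition}[Chart]
A \emph{chart} consists of an idempotent $e\in\Sbar$, a homomorphism $\varphi\colon\Gamma\to G_e^\circ$ from a free group of some finite rank $r$, and a cone $\mathcal K\subseteq\R^r$ defined by finitely many strict homogeneous linear inequalities with integer coefficients.
\end{definition}

\begin{proposition}\label{prop:charts}
If $S$ is tame, we can compute finitely many charts with the following properties.
\begin{enumerate}
\item Every $M\in S$ has a power that equals $\varphi(\gamma)$ for some chart and some $\gamma$ with $\ab(\gamma)\in\mathcal K$.
\item In every chart, if $\ab(\gamma)\in\mathcal K$, then $\varphi(\gamma')\in S$ for some $N\geq1$ and some $\gamma'\in\gamma^N\Gamma_3$.
\item In every chart, the group $\varphi(\Gamma)$ is generated by elements of $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{A graph of idempotents.} Using Theorem~\ref{thm:hopw} and decomposition into irreducible components, compute the idempotents $e$ of $\Sbar$ and the groups $G_e^\circ$. Let $\Delta$ be the directed graph on the idempotents that has an edge $f\to f'$ labelled $a$ whenever
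\[fA_a=A_af'\quad\text{and}\quad\rk(fA_a)=\rk f=\rk f'.\]
For such an edge, $A_a$ restricts to an isomorphism $\im f'\to\im f$. By a \emph{loop} we mean a non-empty closed directed walk, and we write $M_w$ for the matrix of the label of a walk $w$.

Every non-empty word $w=a_1\cdots a_n$ labels a loop at $e(M_w)$. To see this, let $M_i$ be the matrix of $a_{i+1}\cdots a_na_1\cdots a_i$. These matrices have the same characteristic polynomial, and $M_{i-1}A_{a_i}=A_{a_i}M_i$. So the idempotents $e_i=e(M_i)$ have equal rank, and $e_{i-1}A_{a_i}=A_{a_i}e_i$. Finally, $\rk(e_{i-1}A_{a_i})\geq\rk(e_{i-1}M_{i-1})=\rk e_{i-1}$.

The fundamental group of a strongly connected graph is generated by the loops at the base vertex. Indeed, choose directed paths $p_x$ from the base to each vertex $x$, and $q_x$ back. An edge $\epsilon\colon x\to y$ then contributes the generator $p_x\epsilon p_y^{-1}=(p_x\epsilon q_y)(p_yq_y)^{-1}$.

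Fix $e$, and let $\Delta_e$ be its strongly connected component. For a loop $w$ at $e$ we have $eM_w=M_we\in G_e$. Composing the isomorphisms on the edges and their inverses extends $w\mapsto eM_w$ to a homomorphism $\varphi\colon\pi_1(\Delta_e,e)\to G_e$. The subgroup $\varphi^{-1}(G_e^\circ)$ has finite index and decidable membership. So we can compute the corresponding finite covering graph $\widetilde\Delta_e$, with its base vertex and with the directions and labels inherited from $\Delta_e$. Loops in $\widetilde\Delta_e$ are taken at the base vertex.

\emph{The charts.} Let $F$ be a strongly connected subgraph of $\widetilde\Delta_e$ containing the base vertex. Call $F$ \emph{admissible} if it has a loop $w$ with $M_w=eM_w$. This holds if and only if the label of some loop of $F$ labels no walk of $\Delta$ through idempotents of rank greater than $\rk e$. For if $M_w=eM_w$, then $\rk M_w=\rk e$, which rules out such a walk. Conversely, if there is no such walk, then $\rk M_w^d=\rk e(M_w)\leq\rk e$. Since $M_w^d$ commutes with $e$ and is invertible on $\im e$, it follows that $M_w^d=eM_w^d$. Admissibility is thus a non-inclusion of regular languages, and is decidable.

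Each admissible $F$ gives a chart. Take $\Gamma=\pi_1(F)$, with the basis given by a spanning tree, and the induced map $\varphi\colon\Gamma\to G_e^\circ$. Counting edge traversals with signs identifies $\Z^r=\ab(\Gamma)$ with the integer circulations on $F$. Let $\mathcal K$ consist of the real circulations that are positive on every edge. By Euler's theorem, the integer points of $\mathcal K$ are exactly the vectors $\ab(w)$ for the loops $w$ that use every edge of $F$.

\emph{Properties 1 and 3.} Let $M=M_w$ and $e=e(M)$, and choose $n$ with $M^n\in G_e^\circ$. The word $w^n$ labels a loop at $e$, which lifts to a loop $\gamma$ of $\widetilde\Delta_e$. The edges of $\gamma$ form an admissible subgraph, in whose chart $\varphi(\gamma)=M^n$ and $\ab(\gamma)\in\mathcal K$.

Now fix an admissible $F$. Choose loops $b_1,\ldots,b_p$ that generate $\Gamma$, with $M_{b_1}=eM_{b_1}$. The matrix of every loop commutes with $e$. So if $w$ is a concatenation of loops, one of which is $b_1$, then $\varphi(w)=M_w\in S$. Applying this to $b_1$ and the $b_1b_i$ proves Property~3.

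\emph{Property 2.} Let $\ab(\gamma)\in\mathcal K$. For a large integer $t$, the vector $t\ab(\gamma)-\sum_{i=1}^p\ab(b_i)$ lies in $\mathcal K$, so it equals $\ab(b_0)$ for a loop $b_0$. We calculate in $\Gamma/\Gamma_3$, where commutators are central. For a word $V$ in the letters $b_0,\ldots,b_p$, let $V^*$ be the same letters in reverse order. The value of $VV^*$ depends only on how often each letter occurs in $V$, since swapping two adjacent letters multiplies $V$ and $V^*$ by inverse commutators.

Let $V_1=b_0\cdots b_p$. Then $\gamma^{2t}$ and $V_1V_1^*$ have the same abelianisation, so
\[\gamma^{2t}=zV_1V_1^*,\qquad z=\prod_{1\leq i\neq j\leq p}[b_i,b_j]^{n_{ij}},\qquad n_{ij}\in\N.\]
The word $(V_1V_1^*)^n$ is a palindrome of even length. Hence $\gamma^{2tn}=z^nVV^*$ for every $V$ that contains each letter $n$ times.

Put $h=\lfloor n/(2p)\rfloor$, and choose $V$ to contain disjoint factors $b_j^hb_i^h$, one for each ordered pair $i\neq j$ in $\{1,\ldots,p\}$. In such a factor we can replace $b_jb_i$ by $b_ib_j$ up to $h^2$ times in succession. Each replacement multiplies the value by $[b_i,b_j]$. For large $n$ we have $h^2\geq n\,n_{ij}$ for all $i,j$, so $V$ has a rearrangement $V'$ with value $z^nV$. The loop $\gamma'=V'V^*$ lies in $\gamma^{2tn}\Gamma_3$ and contains $b_1$, as required.
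\end{proof}

\subsection{Algorithm}\label{sec:posalg}
Given generators of a tame semigroup and an oracle for \LZ, proceed as follows.
\begin{enumerate}
\item Compute the charts. In each chart, put the matrices $g_i=\varphi(c_i)$ into the form~\eqref{eq:form}.
\item For each chart and each $l$ such that $P_l$ is positive, use Proposition~\ref{prop:oracle} to test for an integer $x\in\mathcal K$ with $\sum_ix_i\log|\lambda_l(g_i)/\lambda_{l'}(g_i)|>0$ for all $l'\neq l$.
\item Answer YES if and only if one of the tests succeeds.
\end{enumerate}

Note that $\lambda_l(\varphi(\gamma))=\prod_i\lambda_l(g_i)^{x_i}$ for $x=\ab(\gamma)$. If $S$ contains a positive matrix, then Property~1 and Proposition~\ref{prop:pos} show that a test succeeds. Conversely, if $x$ passes a test, Property~2 gives $\varphi(\gamma')\in S$ with $\ab(\gamma')=Nx$. By Proposition~\ref{prop:pos} this matrix has a positive power.

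\subsection{The oracle is necessary}
We now encode linear inequalities between logarithms in rational matrices. The difficulty is that each eigenvalue brings its Galois conjugates with it.

\begin{proposition}\label{prop:encode}
Given positive real algebraic numbers $\alpha_{ij}$, for $1\leq i\leq s$ and $1\leq j\leq k$, we can compute commuting diagonalisable rational matrices $A_1,\ldots,A_k$ for which the following are equivalent:
\begin{enumerate}
\item some $n\in\N^k$ satisfies $\sum_jn_j\log\alpha_{ij}<0$ for all $i$;
\item $S$ contains a positive matrix;
\item $S$ contains a non-negative matrix.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K\subset\R$ be the field generated by the $\alpha_{ij}$, and put $\alpha_{0j}=1$. As $K$ is dense in $K\otimes_\Q\R$, we can find $\theta\in K$, $\theta>0$, such that $|\sigma(\theta\alpha_{ij})|<\theta$ for all $i\geq0$, all $j$, and all embeddings $\sigma\colon K\to\C$ other than the inclusion. Let $A_j$ be the $\Q$-linear map on $K^{s+1}\oplus\Q$ that multiplies coordinate $i\in\{0,\ldots,s\}$ by $\theta\alpha_{ij}$ and annihilates $\Q$.

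These maps are simultaneously diagonalisable over $\C$, with eigenvalues $\sigma(\theta\alpha_{ij})$ and $0$. Let $E_i$ be the rank-one projector belonging to coordinate $i$ and the inclusion $K\subset\R$. It is real. For $L\subseteq\{1,\ldots,s\}$ put $E_L=E_0+\sum_{i\in L}E_i$.

We choose a rational basis in which $E_0$ is positive and no $E_L$ has a zero entry. The real bases with the first property form a non-empty open set, since all real idempotents of rank one are similar. Each $E_L$ is non-scalar and has non-zero trace, so none of its entries vanishes in every basis. Thus the second property excludes only a proper algebraic set of bases. A suitable rational basis therefore exists, and we find one by search.

For $0\neq n\in\N^k$ let $B=\prod_j(A_j/\theta)^{n_j}$ and $\beta_i=\prod_j\alpha_{ij}^{n_j}$. Then $BE_i=\beta_iE_i$, we have $\beta_0=1$, and the remaining eigenvalues of $B$ have modulus less than $1$. If $n$ satisfies the first condition, then $B^t\to E_0$, which gives the second. The second implies the third.

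Finally, suppose that $B\geq0$. It fixes the positive columns of $E_0$, so its spectral radius is $1$ and all $\beta_i\leq1$. Thus $B^t\to E_L$, where $L=\{i\geq1:\beta_i=1\}$. The idempotent $E_L$ is non-negative and has no zero entry, so it has rank one. Hence $L=\emptyset$, which is the first condition.
\end{proof}

The passage from polynomials to matrices of logarithms in the next proof is due to Roy~\cite{Roy}.

\begin{proposition}\label{prop:hard}
\LZ{} is Turing reducible to Positive Membership, and also to Non-negative Membership, for commuting diagonalisable matrices.
\end{proposition}
\begin{proof}
By Valiant~\cite{Valiant}, we can write the given polynomial $p$ as the determinant of a matrix, say of size $s$, whose entries are variables and rational constants. Replace each variable $x_i$ by $\log\alpha_i$ and each constant $c$ by $\log2^c$. As $p$ is homogeneous, the resulting matrix $H$ satisfies
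\[\det H=(\log2)^{s-\deg p}\,p(\log\alpha_1,\ldots,\log\alpha_n).\]
We claim that $H$ is non-singular if and only if the system $DHx<0$ has an integer solution for every diagonal matrix $D$ with diagonal entries $\pm1$. If $H$ is non-singular, the real solutions form a non-empty open cone, which contains an integer point. If $y^\top H=0$ with $y\neq0$ real, choose $D$ with $Dy\geq0$. A solution would then give $0=(Dy)^\top DHx<0$.

Writing $x$ as a difference of two vectors in $\N^s$ puts each of these $2^s$ systems into the form of Proposition~\ref{prop:encode}.
\end{proof}

Together with the algorithm of Section~\ref{sec:posalg}, this proves the following.

\begin{theorem}\label{thm:pos}
The Positive Membership Problem for tame semigroups is Turing equivalent to \LZ. So is its restriction to commuting matrices.
\end{theorem}

\section{The Non-negative Membership Problem for 2-Tame Semigroups}

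\begin{problem}[Non-negative Membership for $2$-Tame Semigroups]
Given rational matrices that generate a $2$-tame semigroup $S$, decide whether some element of $S$ has no negative entry.
\end{problem}

We combine the charts with the templates. Fix a chart, put the matrices $g_i=\varphi(c_i)$ into the form~\eqref{eq:form}, and write $X_i=X(g_i)$. For integer vectors $x=(x_i)_{i\leq r}$ and $y=(y_{ij})_{i<j\leq r}$ define
\[\lambda_l(x)=\prod_i\lambda_l(g_i)^{x_i},\qquad X(x,y)=\sum_ix_iX_i+\frac12\sum_{i<j}y_{ij}(X_iX_j-X_jX_i).\]
Since $S$ is $2$-tame, $\varphi$ is trivial on $\Gamma_3$. Modulo $\Gamma_3$, each $\gamma\in\Gamma$ has the form
\[c_1^{x_1}\cdots c_r^{x_r}\prod_{i<j}[c_i,c_j]^{z_{ij}}\]
with integer exponents. By the Baker--Campbell--Hausdorff formula, $\varphi(\gamma)$ has the form~\eqref{eq:form} with the data $(\lambda(x),X(x,y))$, where $y_{ij}=2z_{ij}+x_ix_j$. Every integer point $(x,y)$ with even coordinates arises from some $\gamma$ in this way.

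\begin{proposition}\label{prop:reduce}
$S$ contains a non-negative matrix if and only if, for some chart, there is an integer point $(x,y)$ with $x\in\mathcal K$ such that $(\lambda(x),X(x,y))$ fits a template.
\end{proposition}
\begin{proof}
If $M\in S$ is non-negative, then so is its power $\varphi(\gamma)$ given by Property~1 of Proposition~\ref{prop:charts}. Theorem~\ref{thm:template} supplies the template.

Conversely, let $(x,y)$ be as stated. Doubling it squares the $\lambda_l$ and doubles $X$, which preserves (T1)--(T4). So we may assume that it arises from some $\gamma$. By Property~2, some power $\varphi(\gamma)^N$ lies in $S$, and in particular is real. Its data $(\lambda^N,NX)$ fit the same template, so it has a non-negative power by Theorem~\ref{thm:template}.
\end{proof}

There are finitely many pairs of a chart and a template, and we can list them. For a fixed pair, the conditions on $(x,y)$ have the following shape.
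\begin{enumerate}
\item (T1) says that certain products $\prod_i\beta_i^{x_i}$, with given algebraic $\beta_i$, are roots of unity. This holds exactly when $x$ lies in the rational span of the lattice of Theorem~\ref{thm:masser}.
\item (T2) is a homogeneous linear system in $(x,y)$ over a number field. Expanding the coefficients in a basis of the field turns it into a system over $\Q$.
\item (T3) consists of strict homogeneous linear inequalities in $x$ whose coefficients are logarithms of positive real algebraic numbers.
\item (T4) and $x\in\mathcal K$ consist of strict homogeneous polynomial inequalities with real algebraic coefficients.
\end{enumerate}
The first two items define a computable rational subspace $W$, so Proposition~\ref{prop:oracle} decides whether there is a solution. With Proposition~\ref{prop:hard} we arrive at our main decidability result.

\begin{theorem}\label{thm:main}
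The Non-negative Membership Problem for $2$-tame semigroups is Turing equivalent to \LZ. So is its restriction to commuting matrices. In particular, the problem is decidable for $2$-tame semigroups if Conjecture~\ref{conj} holds.
\end{theorem}

In some cases the oracle can be implemented. Let $\Lambda(S)$ be the multiplicative group generated by the moduli of the non-zero eigenvalues of the elements of $S$.

\begin{corollary}\label{cor:uncond}
The Non-negative Membership Problem is unconditionally decidable for each of the following classes:
\begin{enumerate}
\item the $2$-tame semigroups for which $\Lambda(S)$ has rank at most $2$, such as those consisting of unipotent matrices;
\item the $2$-tame semigroups for which $\Lambda(S)$ lies in a fixed group $\Lambda$ of positive real algebraic numbers of finite rank;
\item the finitely generated subsemigroups of a fixed $2$-tame semigroup $S_0$.
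\end{enumerate}
The same holds for Positive Membership, with tame in place of $2$-tame.
\end{corollary}
\begin{proof}
By Property~3 of Proposition~\ref{prop:charts}, all oracle queries concern numbers in $\Lambda(S)$. In the first case, a query can be rewritten in terms of at most two multiplicatively independent numbers. For these, Conjecture~\ref{conj} is the Gelfond--Schneider theorem.

In the second case, fix a maximal multiplicatively independent tuple in $\Lambda$. The rational polynomials that vanish at its logarithms form a finitely generated ideal. We build generators of this ideal into the algorithm, rewrite each query by Theorem~\ref{thm:masser}, and test ideal membership. (This proves that an algorithm exists for each $\Lambda$; it does not compute one from $\Lambda$.)

The third case follows from the second. Subsemigroups of $S_0$ are $2$-tame, and $\Lambda(S_0)$ has finite rank by Property~1.
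\end{proof}

\section{Undecidability Close to the Commutative Case}
The definition of a $2$-tame semigroup restricts both the groups and the idempotents. We show that neither restriction can be dropped.

\subsection{Nilpotent groups of class three}
A \emph{move} consists of a vector $v\in\Z^4$ and a finite set of tests $x_j=a$, with $1\leq j\leq4$ and $a\in\Z$. It is enabled at $x\in\Z^4$ if $x$ passes the tests, and it then leads to $x+v$.

\begin{problem}[Return Problem]
Given finitely many moves, decide whether a non-empty sequence of enabled moves leads from $0$ to $0$.
\end{problem}

This problem is undecidable, by a routine simulation of two-counter machines~\cite{Minsky}. Take a machine that starts in state $0$ with empty counters, never re-enters state $0$, and empties its counters before halting. The four coordinates hold the state, the two counters and an auxiliary counter. Every move tests and updates the state. Increments and zero tests are single moves.

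To decrement a counter $c$ only if it is positive, use fresh states to do the following. Subtract $1$ from $c$, transfer any number of units from $c$ to the auxiliary counter, and test that $c=0$. Then transfer any number of units back, and test that the auxiliary counter is $0$. This can be completed exactly when $c$ was positive, and its net effect is to decrement $c$. Finally, add a move from the halting state to state $0$. A return to $0$ is then possible if and only if the machine halts.

\begin{theorem}\label{thm:nil3}
There is a group of unitriangular $10\times10$ integer matrices, nilpotent of class at most $3$, in which the Non-negative Membership Problem is undecidable.
\end{theorem}
\begin{proof}
Consider the group of maps of $\Z^4\times\Z$ of the form
\[(x,z)\mapsto(x+v,\;z-Q(x)),\]
where $v\in\Z^4$ and $Q$ is an integer combination of $1$, the $x_j$ and the $x_j^2$. A commutator has $v=0$ and $\deg Q\leq1$. The commutator of such an element with any other has constant $Q$, and is central. So the group has class at most $3$. It acts on the vector
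\[(1,\;x_1,\ldots,x_4,\;-x_1^2,\ldots,-x_4^2,\;z)^\top\]
by lower unitriangular integer matrices. These are uniquely determined, since the ten coordinates are linearly independent functions.

To a move we assign its vector $v$ and the polynomial $Q=\sum(x_j-a)^2$, summed over its tests. Take a sequence of moves and apply it from $0$, ignoring the tests. In the composite map, $v$ is the final position. The polynomial $Q$ has one term $(x_j+\delta)^2$ for each test $x_j=a$ encountered, where $\delta$ is the value of $x_j-a$ at that moment. The first column of the matrix is
\[(1,\;v_1,\ldots,v_4,\;-v_1^2,\ldots,-v_4^2,\;-Q(0))^\top.\]
If this is non-negative, then $v=0$ and every $\delta$ is zero. So all the moves are enabled, and they return to $0$.

Conversely, for such a sequence we have $v=0$ and $Q=\sum_jn_jx_j^2$ with $n_j\in\N$. Its matrix differs from the identity only by the entries $n_j$ in the last row, and is non-negative.
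\end{proof}

\subsection{Commuting matrices and one idempotent}
The second reduction is from Hilbert's Tenth Problem: it is undecidable whether a given $p\in\Z[x_1,\ldots,x_k]$ has a zero in $\N^k$~\cite{Mat}. Encoding polynomials in commuting matrices is a standard device~\cite{BHHKP}. Singular generators are also used to read out a value in the undecidability proof of~\cite{DOW}.

\begin{theorem}\label{thm:idem}
The Positive and the Non-negative Membership Problems are both undecidable for generators $A_1,\ldots,A_k,E$ such that $\rk E=1$ and
\begin{equation}\label{eq:rel}
A_iA_j=A_jA_i,\qquad EA_i=E=E^2\qquad\text{for all }i,j.
\end{equation}
\end{theorem}
\begin{proof}
Let $b_1=1-2p^2$. At a point of $\N^k$, this is positive if $p$ vanishes and negative otherwise. Using monomials in $x_1+1,\ldots,x_k+1$, extend $b_1$ to a basis $b=(b_1,\ldots,b_s)^\top$ of the polynomials of degree at most $\deg b_1$. Increasing $x_i$ by $1$ replaces $b$ by $T_ib$, and the rational matrices $T_i$ commute.

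Write $\mathbf 1$ for the all-ones vector and $|n|=\sum_in_i$. Compute a rational $\varepsilon>0$ such that $\varepsilon2^{-|n|}\mathbf 1^\top b(n)<1$ for all $n\in\N^k$, and define
\[R=\begin{pmatrix}1&-\mathbf 1^\top\\0&I\end{pmatrix},\quad
v(n)=R\begin{pmatrix}1\\ \varepsilon2^{-|n|}b(n)\end{pmatrix},\quad
A_i=R\diag(1,T_i/2)R^{-1},\quad E=v(0)\mathbf 1^\top.\]
Then $\mathbf 1^\top A_i=\mathbf 1^\top$ and $\mathbf 1^\top v(0)=1$, so~\eqref{eq:rel} holds. The semigroup consists of the matrices $A^n=\prod_iA_i^{n_i}$ for $n\neq0$, and the matrices $A^nE=v(n)\mathbf 1^\top$ for $n\in\N^k$.

The matrix $A^nE$ is positive if $p(n)=0$, and has a negative entry otherwise. The matrix $A^n$ fixes the first unit vector, so it is not positive. This settles Positive Membership.

For Non-negative Membership, replace $A_i$ by $A_i\oplus\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and $E$ by $E\oplus0$. The relations~\eqref{eq:rel} still hold, and now every $A^n$ with $n\neq0$ has a negative entry.
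\end{proof}

\section{Classification by Identities}\label{sec:class}
An \emph{identity} $u=v$ is a pair of non-empty words over a set of variables. A semigroup satisfies it if the two sides agree under every substitution of its elements.

\begin{definition}[Balanced identities]
An identity $u=v$ is \emph{balanced} if each variable occurs equally often in $u$ and in $v$. A balanced identity is:
\begin{enumerate}
\item \emph{prefix-balanced} if, for all variables $x,y$ occurring in it, the number of occurrences of $y$ before the first $x$ is the same in $u$ and in $v$;
\item \emph{suffix-balanced} if the same holds for the occurrences of $y$ after the last $x$;
\item \emph{$3$-balanced} if each word of length at most $3$ occurs equally often in $u$ and in $v$ as a scattered subword.
\end{enumerate}
\end{definition}

Cain, Malheiro and Ribeiro~\cite{CMR} showed that the suffix-balanced identities are those of the sylvester monoid, and the prefix-balanced ones those of its dual. By the theorem of Magnus and Witt~\cite[Chap.~5]{MKS}, an identity is $3$-balanced if and only if $uv^{-1}\in\Gamma_4$, where $\Gamma$ is the free group on the variables. Equivalently, it holds in all nilpotent groups of class at most $3$.

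The next result shows that Theorems~\ref{thm:nil3} and~\ref{thm:idem} describe the only obstacles.

\begin{theorem}\label{thm:tame}
Suppose that $S$ satisfies a balanced identity that is not prefix-balanced, and a balanced identity that is not suffix-balanced. Then $S$ is tame. If $S$ also satisfies an identity that is not $3$-balanced, then $S$ is $2$-tame.
\end{theorem}
\begin{proof}
The proof occupies Appendix~\ref{app}.
\end{proof}

The identities $xy=yx$ and $x^Ny^{2N}x^N=y^Nx^{2N}y^N$ are balanced and have none of the three properties. Every virtually $2$-step nilpotent group satisfies the second for some $N\geq1$. So Theorem~\ref{thm:main} covers commutative semigroups and the subsemigroups of such groups.

\begin{theorem}\label{thm:class}
Let $\mathcal I$ be any set of identities. Consider the Positive and the Non-negative Membership Problems for the semigroups that satisfy $\mathcal I$.
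\begin{enumerate}
\item If some identity in $\mathcal I$ is not balanced, then both problems are decidable.
\item If all identities in $\mathcal I$ are prefix-balanced, or all are suffix-balanced, then both problems are undecidable. If all are $3$-balanced, then Non-negative Membership is undecidable.
\item In every case not covered above, the problem is Turing equivalent to \LZ.
\end{enumerate}
\end{theorem}
\begin{proof}
In an unbalanced identity, a suitable substitution of $M$ or $M^2$ for each variable gives $M^a=M^b$ with $a\neq b$. A finitely generated periodic matrix semigroup is finite~\cite{MZ}, so we can list its elements. This proves the first item.

For the second, a semigroup with generators as in~\eqref{eq:rel} satisfies every prefix-balanced identity $u=v$. Indeed, its elements are the commuting matrices $A^n$ and the left zeros $A^nE$. If no variable is given a value $A^nE$, the two sides agree because the identity is balanced. Otherwise let $x$ be the first variable of $u$ with such a value. The prefixes of $u$ and $v$ before the first $x$ are rearrangements of each other, and their letters have commuting values. The letters after the first $x$ have no effect. So the two sides agree again.

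Theorem~\ref{thm:idem} therefore covers the prefix-balanced case, and transposing the matrices covers the suffix-balanced case. Theorem~\ref{thm:nil3} covers the $3$-balanced case.

In the remaining cases, Theorems~\ref{thm:tame}, \ref{thm:pos} and~\ref{thm:main} reduce the problem to \LZ. Commutative semigroups satisfy all balanced identities, so Proposition~\ref{prop:hard} gives the converse reduction.
\end{proof}

\section{Further work}
The main question left open is whether \LZ{} is decidable. We know of no algorithm even for the equation $\log\alpha_1\log\alpha_4=\log\alpha_2\log\alpha_3$, for which the four exponentials conjecture would supply one; see~\cite{Wald}. By Proposition~\ref{prop:hard}, any unconditional algorithm for commuting matrices would also decide this equation.

We have not analysed the complexity of our procedures. In view of~\cite{DC26}, it is natural to ask whether the search over templates can be avoided for commuting matrices. The least dimension in which Theorem~\ref{thm:nil3} holds is also unknown to us.

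\appendix
\section{Identities that Force Tameness}\label{app}
We prove Theorem~\ref{thm:tame}, dealing first with the groups and then with the idempotents. The first assertion below is known in greater generality~\cite{OS}.

\begin{proposition}\label{prop:groups}
Let $G$ be a connected complex linear algebraic group that satisfies a balanced identity whose two sides are different words. Then $G$ is nilpotent. If $G$ satisfies an identity that is not $3$-balanced, then its class is at most $2$.
\end{proposition}
\begin{proof}
If a maximal torus acts trivially on the Lie algebra $\mathfrak g$, then it is central. In that case $G$ is its own Cartan subgroup, and hence nilpotent~\cite[\S21.4]{Humphreys}. Otherwise the torus has a non-trivial weight on $\mathfrak g$, so $tYt^{-1}=2Y$ for some $t\in G$ and some non-zero $Y\in\mathfrak g$. Such a $Y$ is nilpotent. For $a_0=t$ and $a_1=\exp(Y)t$ we have
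\[a_{\epsilon_0}\cdots a_{\epsilon_{n-1}}=\exp\Bigl(\sum_i2^i\epsilon_iY\Bigr)\,t^n.\]
Thus different words of equal length in $a_0,a_1$ have different values, which contradicts the identity.

Now let $u=v$ not be $3$-balanced, so that $uv^{-1}\in\Gamma_c\setminus\Gamma_{c+1}$ for some $c\leq3$. Substitute $\exp(sY_i)$, with $Y_i\in\mathfrak g$, for the variables. By the theorem of Magnus and Witt, $uv^{-1}$ becomes $1+s^c\ell(Y_1,Y_2,\ldots)+O(s^{c+1})$, where $\ell$ is a non-zero homogeneous Lie polynomial of degree $c$. So $\ell$ vanishes on $\mathfrak g$. By polarisation, so does a non-zero multilinear Lie polynomial of degree $c$.

If $c\leq2$, then $\mathfrak g$ is abelian. The multilinear Lie polynomials of degree $3$ form the irreducible two-dimensional representation of the symmetric group on three letters. So if $c=3$, they all vanish on $\mathfrak g$, and $\mathfrak g$ has class at most $2$.
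\end{proof}

Let $\mathcal U$ be the set of images of idempotents of $\Sbar$.

\begin{proposition}\label{prop:fix}
Suppose that $S$ satisfies a balanced identity that is not prefix-balanced. Let $e\in\Sbar$ be idempotent, and let $U\in\mathcal U$ with $U\subseteq\im e$. Then $gU=U$ for all $g\in G_e^\circ$.
\end{proposition}
\begin{proof}
Write $U=\im f_0$ with $f_0\in\Sbar$ idempotent. Since $ef_0=f_0$, the matrix $f=f_0e$ is an idempotent with image $U$, and $ef=fe=f$.

Let $x,y$ be variables of the identity $u=v$ such that $y$ occurs $a$ times before the first $x$ in $u$, and $b\neq a$ times before the first $x$ in $v$. Substitute $f$ for $x$, an element $g\in G_e^\circ$ for $y$, and $e$ for all other variables. The image of the common value of $u$ and $v$ is contained in both $g^aU$ and $g^bU$. For $g=e$ this value is $f$. So for all $g$ in a Euclidean neighbourhood of $e$ it has rank at least $\dim U$, and therefore $g^{a-b}U=U$. The elements $g^{a-b}$ fill a neighbourhood of $e$, which generates the connected group $G_e^\circ$.
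\end{proof}

The next proof uses recurrent words, a standard tool for finiteness questions about semigroups~\cite{dLV}.

\begin{proposition}\label{prop:images}
Suppose that $S$ satisfies a balanced identity that is not prefix-balanced. Then there are only finitely many subspaces $\im M^d$ with $M\in S$.
\end{proposition}
\begin{proof}
Define a congruence on $\Sbar$ by declaring $a\approx b$ if
\[paqU=U\iff pbqU=U\qquad\text{for all }p,q\in\Sbar\cup\{I\}\text{ and all }U\in\mathcal U.\]

\emph{Step 1: if $a,b\in\Sbar$, $U\in\mathcal U$ and $baU=U$, then $aU\in\mathcal U$.} Let $U=\im f$ with $f\in\Sbar$ idempotent. Then $baf\in G_f$. Let $h$ be its inverse in $G_f$. Since $h=fh$, we have $(ahb)^2=ah(baf)hb=ahb$. The image of this idempotent lies in $aU$, and it equals $aU$ because $(ahb)af=af$.

\emph{Step 2: $g\approx e$ for every $g\in G_e^\circ$.} Suppose that $pgqU=U$ or $peqU=U$. Apply Step~1 with $a=eq$, and with $b=pg$ or $b=pe$ respectively. It shows that $eqU\in\mathcal U$. By Proposition~\ref{prop:fix}, $gqU=g(eqU)=eqU$, so both equalities hold. It follows that any two elements of the same coset of $G_e^\circ$ in $G_e$ are congruent.

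\emph{Step 3: $S$ meets only finitely many congruence classes.} Call a non-empty word $w$ \emph{reduced} if no shorter non-empty word $w'$ has $M_{w'}\approx M_w$. Non-empty factors of reduced words are reduced. Suppose that there are infinitely many reduced words. The infinite words all of whose non-empty finite factors are reduced then form a non-empty compact shift-invariant set. Let $\omega$ belong to a minimal such subset. Every factor of $\omega$ occurs in it infinitely often.

Choose a non-empty factor $z$ of $\omega$ for which $\rk M_z$ is least, and put $U=\im M_z$. Some suffix of $\omega$ has the form $zy_1zy_2z\cdots$. Let $H_j$ be the matrix of $zy_1\cdots zy_j$. Then $\im H_j\subseteq U$, and $\rk(H_jM_z)\geq\dim U$ by the choice of $z$. Hence $H_jU=U=\im H_j$.

The idempotent $e=e(H_1)$ therefore has image $U$, and $H_je\in G_e$ for all $j$. There are $i<j$ such that $H_ie$ and $H_je$ lie in the same coset of $G_e^\circ$. By Step~2,
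\[H_iM_z=H_ieM_z\approx H_jeM_z=H_jM_z.\]
So the factor $zy_1\cdots zy_jz$ of $\omega$ is not reduced, a contradiction.

\emph{Step 4: the class of $M^d$ determines $\im M^d$.} Let $M,M'\in S$ with $M^d\approx M'^d$, and let $U=\im M^d\in\mathcal U$. From $M^dU=U$ we get $M'^dU=U$, so $U\subseteq\im M'^d$. The reverse inclusion holds by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
The groups $G_e^\circ$ satisfy the identities of $S$, so Proposition~\ref{prop:groups} gives the assertions about them. It remains to show that $\Sbar$ has finitely many idempotents.

The transpose of $S$ satisfies the reversed identities, so Proposition~\ref{prop:images} applies both to $S$ and to its transpose. Thus $\im M^d$ and $\ker M^d$ each take finitely many values on $S$, and the set $\mathcal E=\{e(M):M\in S\}$ is finite. Put $N=d\prod_{e\in\mathcal E}[G_e:G_e^\circ]$. The polynomial map $M\mapsto M^N$ sends $S$ into $\bigcup_{e\in\mathcal E}G_e^\circ$. Hence every idempotent $f=f^N$ of $\Sbar$ lies in the Zariski closure of $G_e^\circ$ for some $e\in\mathcal E$.

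Let $P_1,\ldots,P_m$ be the projectors of~\eqref{eq:form} for this nilpotent group. Each $g\in G_e^\circ$ satisfies $g=eg$, commutes with every $P_l$, and has a single eigenvalue on each $\im P_l$. These conditions are Zariski closed, so they hold for $f$. An idempotent with these properties is a sum of some of the $P_l$. This leaves finitely many possibilities for $f$.
\end{proof}

\end{document}
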